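\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hA}{\widehat A_{\lambda,\eta}}
\newcommand{\hT}{\widehat\Theta}
\newcommand{\ar}{\mathfrak a_{r,T,\eta}(A_0)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Short Proofs for Weighted Nuclear Elastic Net Estimation of
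Ornstein-Uhlenbeck Drift Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marushkevych, Pina and Podolskij recently proved oracle inequalities for the
Weighted Nuclear Elastic Net Estimator of a (near-) low-rank
Ornstein-Uhlenbeck drift. We give a short proof of their main theorem, with the
constants $(4,72,2)$ improved to $(4,9,2)$. After weighting, the singular
values of the estimator are dominated by those of the true drift, and the
theorem follows from this fact and Pythagoras' identity.

We also shorten the verification of the empirical-curvature condition behind
their squared Frobenius rate $rd\log(T)/T$. In law, the trajectory is a sum of
i.i.d.\ stable coordinates and an independent remainder, which one projection
removes. This argument applies to every drift of bounded operator norm, so the
rate holds without symmetry and without a spectral gap.
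\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let a $d$-dimensional Ornstein-Uhlenbeck (OU) process
\begin{equation}\label{eq:ou}
    dX_t=-A_0X_t\,dt+dW_t,\qquad X_0=0,
\end{equation}
driven by a standard Brownian motion $W$, be observed on the whole interval
$[0,T]$. The problem is to estimate $A_0\in\R^{d\times d}$ when $d$ is large.
Sparse drifts of ergodic processes were treated by \citet{GM19} and
\citet{CMP20}, and a low-rank-plus-sparse model by \citet{Pal26}. A drift of
low rank has a kernel, so the process is not ergodic and its empirical
covariance $C_T$ has eigenvalues of very different orders.

For this situation \citet{MPP26}, henceforth MPP, introduced the Weighted
Nuclear Elastic Net Estimator (WNEE). Their main result, Theorem~3.3, is an
oracle inequality in the geometry defined by $C_T$. Its proof has three parts.
A matrix denoising inequality is derived from the decomposability of the
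nuclear norm along a tangent space, in the manner of \citet{RFP10} and
\citet{NW11}. It is applied to a ridge-shrunken target and a ridge-shrunken
comparison matrix. A further lemma then leads back to $A_0$. To obtain a
Frobenius rate, MPP also bound $\lambda_{\min}(C_T)$ from below for symmetric
low-rank drifts. They estimate three blocks of $C_T$ separately and combine
them through a Schur complement.

Other routes to the denoising step are known. The inequality of
\citet[Theorem~1]{KLT11} has leading constant one, and its proof uses the
subdifferential of the nuclear norm and the same tangent space. For hard
thresholding, one can locate a cut-off index by Weyl's inequality and compare
the estimator with the signal truncated at that index; see
\citet[Chapter~5]{RH23} and \citet[Theorem~5.1]{ZJP25}, and the earlier work of
\citet{BSW11} and \citet{Cha15}. Applied to the WNEE, these routes again lead
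first to the ridge-shrunken target.

The proof given here needs no tangent space, cut-off index or comparison
matrix. Ridge shrinkage can only decrease singular values, and soft
thresholding removes whatever the noise has added to them. Hence the weighted
estimator has smaller singular values than the weighted drift itself. Off a
subspace of dimension at most $2r$, both matrices are therefore bounded by the
same tail. On that subspace, an operator-norm bound suffices. The ingredients
are classical. The soft-thresholding formula is in \citet{CCS10}, and
\citet{KLT11} and \citet{CDC13} use it for penalties adapted to the design.
The domination is the matrix form of the shrinkage property of \citet{Don95}.
Our contribution to this step is to apply it directly to the unshrunken drift.

For the curvature, general lower-tail bounds for linear systems are due to
\citet{SMTJR18} and, with an elementary proof, \citet{Zie22}. They require a
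horizon of order $d$ times a logarithm that grows with $T$ under unit roots, so
they do not give the condition $T\gtrsim d$ of MPP. We combine three familiar
devices instead. The first bounds a covariance from below by bounding its
inverse from above, as \citet{BM15} do in the frequency domain. The second
splits a Gaussian vector into independent summands, as in \citet{And55}. The
third uses a projection to obtain a singular-value bound that does not depend
on a shift; see \citet{SST06} and \citet{Tik14} for bounds of this kind. We
have not seen this combination applied to $C_T$. It gives
$\lambda_{\min}(C_T)\gtrsim1$ for $T\gtrsim d$ and any bounded drift, a
property that MPP have to assume outside the symmetric low-rank model.

Section~\ref{sec:model} fixes the setting and Section~\ref{sec:main} states the
oracle inequalities. Section~\ref{sec:proofs} proves them; a reader interested
only in the main theorem needs only Subsection~\ref{subsec:oracle}.
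Section~\ref{sec:exact} treats the curvature and the Frobenius rates. No result
of MPP is used. The calibration of $\lambda$ follows their method, and we
include it, condensed, to make the rates self-contained.

\section{Model, Assumptions and the Estimator}\label{sec:model}

\subsection{Notation}

We write $\mathbb M_d=\R^{d\times d}$, and $\|\cdot\|_F$, $\|\cdot\|_{\op}$,
$\|\cdot\|_*$ for the Frobenius, operator and nuclear norms. The singular
values of $M\in\mathbb M_d$ are $\sigma_1(M)\ge\dots\ge\sigma_d(M)$, and
$M_{[r]}$ is the sum of the first $r$ terms of a singular-value decomposition.
From $\sigma_j(M)=\min\{\|M-H\|_{\op}:\rank H<j\}$ one reads off Weyl's
inequality in the form
\begin{equation}\label{eq:weyl}
    \sigma_j(MQ+E)\le\sigma_j(M)+\|E\|_{\op}
    \qquad\text{whenever }\|Q\|_{\op}\le1.
\end{equation}

The probabilistic statements use two further standard facts. First, for
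$\rho\in(0,1)$ the unit sphere of $\R^k$ has a $\rho$-net $\mathcal N$ with at
most $(1+2/\rho)^k$ points, and for $M\in\mathbb M_k$,
\begin{equation}\label{eq:net}
    (1-\rho)\|M\|_{\op}\le\max_{u\in\mathcal N}\|Mu\|_2,
    \qquad
    (1-2\rho)\|M\|_{\op}\le\max_{u\in\mathcal N}|u^\top Mu|
    \quad\text{if }M=M^\top
\end{equation}
\citep[Lemmas~5.2--5.4]{Ver12}. Second, if the $z_j$ are i.i.d.\ $N(0,1)$ and
the $\mu_j\ge0$ are summable, then for $y>0$,
\begin{equation}\label{eq:lm}
    \PP\Big(\Big|\sum_j\mu_j(z_j^2-1)\Big|
    >2\Big(y\sum_j\mu_j^2\Big)^{1/2}+2y\max_j\mu_j\Big)\le2e^{-y}
\end{equation}
(\citealp[Lemma~1]{LM00}; infinite sums follow by passing to the limit).

\subsection{Likelihood and the Weighted Nuclear Elastic Net Estimator}

For the process \eqref{eq:ou}, put
\[
    C_T:=\frac1T\int_0^TX_tX_t^\top dt,\qquad
    \varepsilon_T:=\frac1T\int_0^TdW_tX_t^\top,\qquad
    Z_T:=-\frac1T\int_0^TdX_tX_t^\top=A_0C_T-\varepsilon_T.
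\]
The negative log-likelihood divided by $T$ is
$\mathcal L_T(A)=\frac12\|AC_T^{1/2}\|_F^2-\langle A,Z_T\rangle_F$. Given
$\lambda,\eta>0$, let $B:=(C_T+\eta I_d)^{1/2}$. The WNEE $\hA$ minimizes over
$A\in\mathbb M_d$ the criterion
\begin{equation}\label{eq:wnee}
    \mathcal L_T(A)+\frac\eta2\|A\|_F^2+\lambda\|AB\|_*
    =\frac12\|AB\|_F^2-\langle AB,Z_TB^{-1}\rangle_F+\lambda\|AB\|_*.
\end{equation}

\subsection{Spectral framework and empirical curvature}

The following hypothesis of MPP serves to calibrate $\lambda$. The oracle
inequalities do not need it.

\begin{assumption}\label{ass:spectral}
We have $A_0=P_0\Lambda_0P_0^{-1}$, where $\Lambda_0$ is diagonal with entries
in $[0,\overline a]$, $\overline a>0$, and
$\|P_0\|_{\op}\|P_0^{-1}\|_{\op}\le\overline\kappa$.
\end{assumption}

\noindent
For $c_0>0$, the score event and the curvature event are
\[
    \mathcal S_T(\lambda,\eta):=\big\{2\|\varepsilon_TB^{-1}\|_{\op}\le\lambda\big\},
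    \qquad
    \mathcal R_T(c_0):=\big\{\lambda_{\min}(C_T+\eta I_d)\ge c_0\big\}.
\]

\section{Main Results: Oracle Inequalities}\label{sec:main}

Since $B$ is invertible, the Eckart-Young theorem identifies the weighted
approximation error as
\[
    \ar:=\inf_{\rank A\le r}\|(A-A_0)B\|_F^2=\sum_{j>r}\sigma_j^2(A_0B).
\]
We first recall a level at which the score event is likely (MPP,
Proposition~3.2).

\begin{proposition}\label{prop:score}
Under Assumption~\ref{ass:spectral}, for $\delta\in(0,1)$ we have
$\PP(\mathcal S_T(\overline\lambda_{T,\eta,\delta},\eta))\ge1-\delta$, where
\[
    \overline\lambda_{T,\eta,\delta}^{\,2}:=\frac{128}{9T}
    \left\{d\log9+\log\frac2\delta
    +\frac d2\log\Big(1+\frac{\overline\kappa^2T}{\eta\delta}\Big)\right\}.
\]
\end{proposition}

The main theorem is the following.

\begin{theorem}\label{thm:oracle}
Let $A_0\in\mathbb M_d$ and $\lambda,\eta>0$ be arbitrary. On
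$\mathcal S_T(\lambda,\eta)$, for all $r\in\{0,\dots,d\}$,
\begin{equation}\label{eq:oracle}
    \|(\hA-A_0)B\|_F^2\le4\,\ar+9\lambda^2r+2\eta^2\|A_0B^{-1}\|_F^2.
\end{equation}
On $\mathcal S_T(\lambda,\eta)\cap\mathcal R_T(c_0)$, moreover,
\begin{equation}\label{eq:frob}
\begin{aligned}
    \|\hA-A_0\|_F^2
    &\le\frac4{c_0}\ar+\frac9{c_0}\lambda^2r+\frac2{c_0}\eta^2\|A_0B^{-1}\|_F^2\\
    &\le\frac4{c_0}\ar+\frac9{c_0}\lambda^2r+\frac2{c_0^2}\eta^2\|A_0\|_F^2.
\end{aligned}
\end{equation}
\end{theorem}

This is Theorem~3.3 of MPP with $(C_1,C_2,C_3)=(4,9,2)$, where their proof
gives $(4,72,2)$. If $\rank A_0\le r$, the first term vanishes and we obtain
their Corollary~3.5.

\section{Auxiliary Results and Proofs}\label{sec:proofs}

\subsection{Control of the score}

We use the method of mixtures \citep{PKL09,APS11}, as MPP do. Write
$D:=\det(I_d+\eta^{-1}C_T)$.

\begin{lemma}\label{lem:mixture}
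For every $\rho\in(0,1)$,
\[
    \E\Big[D^{-1/2}\exp\Big(\frac{(1-\rho)^2T}2
    \|\varepsilon_TB^{-1}\|_{\op}^2\Big)\Big]\le(1+2/\rho)^d.
\]
\end{lemma}

\begin{proof}
For a unit vector $u$ and $\theta\in\R^d$, the stochastic exponential of
$\int\theta^\top X_t\,d(u^\top W_t)$ is a supermartingale, so
$\E\exp(Tu^\top\varepsilon_T\theta-\frac T2\theta^\top C_T\theta)\le1$.
Integrating over $\theta\sim N(0,(T\eta)^{-1}I_d)$ gives
$\E[D^{-1/2}\exp(\frac T2\|B^{-1}\varepsilon_T^\top u\|_2^2)]\le1$. Sum over
$u$ in a $\rho$-net and use \eqref{eq:net}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:score}]
By Lemma~\ref{lem:mixture} with $\rho=1/4$ and Markov's inequality, with
probability at least $1-\delta/2$,
\[
    4\|\varepsilon_TB^{-1}\|_{\op}^2
    \le\frac{128}{9T}\Big\{d\log9+\log\frac2\delta+\frac12\log D\Big\}.
\]
The arithmetic-geometric mean inequality gives $D\le(1+\tr C_T/(d\eta))^d$.
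Finally, $\E\|X_t\|_2^2=\int_0^t\|e^{-sA_0}\|_F^2\,ds\le\overline\kappa^2dt$.
Hence $\E\tr C_T\le\overline\kappa^2dT/2$, and
$\tr C_T\le\overline\kappa^2dT/\delta$ with probability at least $1-\delta/2$.
\end{proof}

\subsection{Proof of the oracle inequalities}\label{subsec:oracle}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Put $\Theta_0:=A_0B$ and $Y:=Z_TB^{-1}$. Since $C_T=B^2-\eta I_d$,
\begin{equation}\label{eq:Y}
    Y=\Theta_0(I_d-\eta B^{-2})-\varepsilon_TB^{-1}
     =\Theta_0-\eta A_0B^{-1}-\varepsilon_TB^{-1}.
\end{equation}

\emph{The estimator.} Split each singular value $\sigma$ of $Y$ as
$(\sigma-\lambda)_++\min(\sigma,\lambda)$, and write $Y=\hT+N$ accordingly.
Then $\|N\|_{\op}\le\lambda$ and $\langle\hT,N\rangle_F=\lambda\|\hT\|_*$. In
the variable $\Theta=AB$, the criterion \eqref{eq:wnee} equals
\[
    \tfrac12\|\Theta-\hT\|_F^2
    +\big(\lambda\|\Theta\|_*-\langle\Theta,N\rangle_F\big)
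    -\tfrac12\|\hT\|_F^2.
\]
The first two terms are nonnegative and vanish at $\Theta=\hT$, the first one
only there. Hence $\hA B=\hT$.

\emph{Domination.} We have $0\preceq I_d-\eta B^{-2}\preceq I_d$. On the score
event, \eqref{eq:weyl} and \eqref{eq:Y} therefore give
\begin{equation}\label{eq:dom}
    \sigma_j(\hT)=(\sigma_j(Y)-\lambda)_+\le\sigma_j(\Theta_0),
    \qquad j=1,\dots,d.
\end{equation}

\emph{Pythagoras.} Let $P$ be the orthogonal projection onto the sum of the row
spaces of $\hT_{[r]}$ and $(\Theta_0)_{[r]}$, so that $\rank P\le2r$. By
\eqref{eq:Y}, $\hT-\Theta_0=-(N+\varepsilon_TB^{-1})-\eta A_0B^{-1}$, and the
bracket has operator norm at most $3\lambda/2$. This and \eqref{eq:dom} give,
respectively,
\begin{align*}
    \|(\hT-\Theta_0)P\|_F
    &\le\tfrac32\lambda\sqrt{2r}+\eta\|A_0B^{-1}\|_F,\\
    \|(\hT-\Theta_0)(I_d-P)\|_F
    &\le\|\hT-\hT_{[r]}\|_F+\|\Theta_0-(\Theta_0)_{[r]}\|_F
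    \le2\sqrt{\ar}.
\end{align*}
Square and add, using $(x+y)^2\le2x^2+2y^2$ in the first line. This is
\eqref{eq:oracle}. On $\mathcal R_T(c_0)$ we have
$\|B^{-1}\|_{\op}^2\le1/c_0$, and \eqref{eq:frob} follows.
\end{proof}

\section{Curvature and Exact Low-Rank Results}\label{sec:exact}

\subsection{Exact low-rank regime and explicit bounds}

MPP obtain their Frobenius rate in the following model.

\begin{assumption}\label{ass:exact}
The matrix $A_0$ is symmetric, of rank $r\in\{1,\dots,d-1\}$, and its nonzero
eigenvalues lie in $[a_-,a_+]$, where $0<a_-\le a_+<\infty$.
\end{assumption}

\begin{proposition}\label{prop:score-exact}
Under Assumption~\ref{ass:exact}, for $\rho\in(0,1)$,
\[
    \PP\big(\mathcal S_T(\lambda,\eta)^c\big)
    \le e^{-(1-\rho)^2T\lambda^2/16}
    \Big(1+\frac2\rho\Big)^{d/2}
    \Big(1+\frac1{2a_-\eta}\Big)^{r/4}
    \Big(1+\frac T{2\eta}\Big)^{(d-r)/4}.
\]
\end{proposition}

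\begin{proof}
Lemma~\ref{lem:mixture} and two applications of the Cauchy-Schwarz inequality
give
\[
    \E\exp\Big(\frac{(1-\rho)^2T}4\|\varepsilon_TB^{-1}\|_{\op}^2\Big)
    \le(1+2/\rho)^{d/2}(\E D)^{1/4}.
\]
In an orthonormal eigenbasis of $A_0$ the coordinates of $X$ are independent,
so Hadamard's inequality yields $\E D\le\prod_i(1+\E(C_T)_{ii}/\eta)$. Here
$\E(C_T)_{ii}\le1/(2a_-)$ for the $r$ stable coordinates and
$\E(C_T)_{ii}=T/2$ for the others. Conclude by Markov's inequality.
\end{proof}

The curvature bound needs neither of our two assumptions.

\begin{theorem}\label{thm:curv}
Let $L>0$ and $\|A_0\|_{\op}\le L$. Put $\nu=1$ if $A_0$ is symmetric and
$\nu=2$ otherwise. For every $\delta\in(0,1)$, with probability at least
$1-\delta$,
\[
    \lambda_{\min}(C_T)\ge\frac1{2\nu L}
    \left(1-12\sqrt{\frac{d+\log(2/\delta)}{LT}}\right).
\]
\end{theorem}

Under Assumption~\ref{ass:exact}, take $L=a_+$ and any $0<c_0<1/(2a_+)$. Then
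\begin{equation}\label{eq:K}
    \PP(\mathcal R_T(c_0))\ge1-\delta
    \quad\text{if}\quad T\ge K\Big\{d+\log\frac2\delta\Big\},
    \qquad K:=\frac{144}{a_+(1-2a_+c_0)^2}.
\end{equation}
This is Corollary~5.6 of MPP, with an explicit $K$ that does not involve $a_-$.
Remark~\ref{rem:fine} recovers the more detailed form in their Theorem~5.5.

\begin{corollary}\label{cor:rate}
Let Assumption~\ref{ass:exact} hold, $0<c_0<1/(2a_+)$ and $\delta\in(0,1)$.
Suppose that $T\ge K\{d+\log(4/\delta)\}$ and
\[
    \lambda^2\ge\frac{64}T\left[\log\frac2\delta+d\log5
    +\frac r4\log\Big(1+\frac1{2a_-\eta}\Big)
    +\frac{d-r}4\log\Big(1+\frac T{2\eta}\Big)\right].
\]
Then, with probability at least $1-\delta$,
\[
    \|\hA-A_0\|_F^2\le\frac9{c_0}r\lambda^2+\frac{2a_+^2}{c_0^2}r\eta^2.
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:score-exact} with $\rho=1/2$ and by \eqref{eq:K}, each
of the two events in Theorem~\ref{thm:oracle} fails with probability at most
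$\delta/2$. Apply \eqref{eq:frob} with $\ar=0$ and $\|A_0\|_F^2\le a_+^2r$.
\end{proof}

For $\eta=\beta/T$ this is Corollary~5.7 of MPP, with $9$ in place of $72$. If
also $\delta=T^{-q}$, for fixed $\beta,q>0$, the smallest admissible $\lambda$
gives a squared error of order $rd\log(T)/T$. The same reasoning now applies in
the general spectral framework.

\begin{corollary}\label{cor:general}
Let Assumption~\ref{ass:spectral} hold and $\delta\in(0,1)$. Put
$L:=\overline\kappa\,\overline a$ and
$\lambda:=\overline\lambda_{T,\eta,\delta/2}$. If
$LT\ge576\{d+\log(4/\delta)\}$, then with probability at least $1-\delta$, for
all $r\in\{0,\dots,d\}$,
\[
    \|\hA-A_0\|_F^2\le32L\,\ar+72L\lambda^2r+128L^2\eta^2\|A_0\|_F^2.
\]
\end{corollary}

\begin{proof}
Since $\|A_0\|_{\op}\le L$, Theorem~\ref{thm:curv} gives
$\PP(\mathcal R_T(1/(8L)))\ge1-\delta/2$. Combine this with
Proposition~\ref{prop:score} and \eqref{eq:frob}.
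\end{proof}

In particular, the rate $rd\log(T)/T$ holds for every drift of rank $r$ that
satisfies Assumption~\ref{ass:spectral}.

\subsection{Gaussian decomposition and auxiliary bounds}

Let $\mathcal H:=L^2([0,T],dt)$, and write $\|\cdot\|$ for the norm of
$\mathcal H$ or $\mathcal H^d$. Then $Tv^\top C_Tv=\|v^\top X\|^2$ for
$v\in\R^d$. By an $\mathrm{OU}(L)$ process we mean a scalar solution of
\eqref{eq:ou} with drift coefficient $L$.

\begin{lemma}\label{lem:split}
In the setting of Theorem~\ref{thm:curv}, $\sqrt\nu\,X$ has the same law in
$\mathcal H^d$ as $U+V$, where $U$ has i.i.d.\ $\mathrm{OU}(L)$ coordinates and
$V$ is independent of $U$.
\end{lemma}

\begin{proof}
For $g\in\mathcal H^d$, let $J_Ag$ be the solution $f$ of $f'+Af=g$, $f(0)=0$,
and put $J:=J_{LI_d}$. Since $X_t=\int_0^te^{-(t-s)A_0}dW_s$, the covariance
operators of $X$ and $U$ are $J_{A_0}J_{A_0}^*$ and $JJ^*$. With $f=Jg$, define
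$Sg:=f'+A_0f$. Then $J=J_{A_0}S$, and
\begin{equation}\label{eq:energy}
    \|g\|^2=\|f'+Lf\|^2=\|f'\|^2+L^2\|f\|^2+L\|f(T)\|_2^2.
\end{equation}
If $A_0$ is symmetric,
$\|Sg\|^2=\|f'\|^2+\|A_0f\|^2+f(T)^\top A_0f(T)\le\|g\|^2$. In general,
$\|Sg\|^2\le2\|f'\|^2+2L^2\|f\|^2\le2\|g\|^2$. Thus
\[
    \nu J_{A_0}J_{A_0}^*-JJ^*=J_{A_0}(\nu I-SS^*)J_{A_0}^*\succeq0.
\]
Take $V$ centered Gaussian, independent of $U$, with this trace-class
covariance.
\end{proof}

The next lemma shows that the remainder $V$, however large, costs only $d$
directions of $\mathcal H$. Theorem~\ref{thm:curv} uses only the case $k=d$.

\begin{lemma}\label{lem:project}
Let $1\le k\le d$. Let $U^1,\dots,U^k$ be i.i.d.\ $\mathrm{OU}(L)$ processes,
let $U^i=0$ for $i>k$, and let $V\in\mathcal H^d$ be independent of $U$. With
probability at least $1-\delta$, for all $v\in\R^d$,
\[
    \frac1T\|v^\top(U+V)\|^2\ge\frac1{2L}
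    \left(1-11\sqrt{\frac{k+\log(2/\delta)}{LT}}-\frac{2d}{LT}\right)
    \sum_{i\le k}v_i^2.
\]
\end{lemma}

\begin{proof}
Put $s:=(k+\log(2/\delta))/(LT)$. We may assume $\sqrt s\le1/11$, since
otherwise the right-hand side is nonpositive. Condition on $V$, and let $\Pi$
be the orthogonal projection of $\mathcal H$ onto
$\{V^1,\dots,V^d\}^\perp$. Then
\[
    \|v^\top(U+V)\|^2\ge\Big\|\sum_{i\le k}v_i\Pi U^i\Big\|^2,
\]
so it suffices to bound the smallest eigenvalue of the Gram matrix $G$ of
$\Pi U^1,\dots,\Pi U^k$.

The covariance operator $\mathcal K$ of $U^1$ has norm at most $L^{-2}$ by
\eqref{eq:energy}, and trace $\int_0^T(1-e^{-2Lt})/(2L)\,dt$. As $I-\Pi$ has
rank at most $d$, the eigenvalues $\mu_j$ of $\Pi\mathcal K\Pi$ satisfy
\[
    0\le\mu_j\le\frac1{L^2},\qquad
    \frac T{2L}-\frac{d+1/4}{L^2}\le\mu:=\sum_j\mu_j\le\frac T{2L}.
\]
For a unit vector $u\in\R^k$, the process $\sum_iu_iU^i$ is again
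$\mathrm{OU}(L)$, so $u^\top Gu$ has the law of $\sum_j\mu_jz_j^2$. Apply
\eqref{eq:lm} with $y:=k\log9+\log(2/\delta)$ at each point of a $1/4$-net. By
\eqref{eq:net}, with probability at least $1-\delta$,
\[
    \|G-\mu I_k\|_{\op}\le4\sqrt{\frac{yT}{2L^3}}+\frac{4y}{L^2}.
\]
Since $y\le2.2\,sLT$ and $1\le sLT$, on this event
\[
    \frac{2L}T\lambda_{\min}(G)
    \ge1-\frac{2d}{LT}-4\sqrt{\frac{2y}{LT}}-\frac{8y+1/2}{LT}
    \ge1-\frac{2d}{LT}-9\sqrt s-19s.
\]
Finally, $19s\le2\sqrt s$.
\end{proof}

\subsection{Proof of the curvature bound}

\begin{proof}[Proof of Theorem~\ref{thm:curv}]
Put $s:=(d+\log(2/\delta))/(LT)$. By Lemma~\ref{lem:split} and
Lemma~\ref{lem:project} with $k=d$, we have
$2\nu L\,\lambda_{\min}(C_T)\ge1-11\sqrt s-2s$ with probability at least
$1-\delta$. If $\sqrt s\le1/2$, then $2s\le\sqrt s$. Otherwise the claim is
trivial.
\end{proof}

\begin{remark}\label{rem:fine}
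Theorem~5.5 of MPP tracks $r$ and $m:=d-r$ separately as $c_0$ approaches
$b:=1/(2a_+)$. The same two lemmas give this refinement, which is not needed
for the rates. Let Assumption~\ref{ass:exact} hold, and put $\Delta:=b-c_0$ and
$\ell:=\log(4/\delta)$. Diagonalize $A_0$ and write
$v=(v',v'')\in\R^r\times\R^m$. The stable and Brownian blocks of $X$ are
independent, so we may apply Lemma~\ref{lem:split} to either block and include
the other in $V$. Do this with $L=a_+$ for the stable block and with
$L=576(d+\ell)/T$ for the Brownian one. By Lemma~\ref{lem:project}, with
probability at least $1-\delta$ we have
$v^\top C_Tv\ge\max(\gamma_1\|v'\|_2^2,\gamma_2\|v''\|_2^2)$ for all $v$, where
\[
    \gamma_1:=b-16\sqrt{\frac{b^3(r+\ell)}T}-\frac{4b^2d}T,
    \qquad
    \gamma_2:=\frac T{2304(d+\ell)}.
\]
If $\gamma_1>0$, it follows that
$\lambda_{\min}(C_T)\ge(\gamma_1^{-1}+\gamma_2^{-1})^{-1}
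\ge\gamma_1-b^2/\gamma_2$. Hence $\PP(\mathcal R_T(c_0))\ge1-\delta$ whenever
\begin{equation}\label{eq:fine}
    T\ge4616\max\Big\{\frac{b^3(r+\ell)}{\Delta^2},\,
    \frac{b^2(d+\ell)}\Delta\Big\}.
\end{equation}
The hypotheses of MPP contain two unspecified constants, $C_S=C_S(a_-)$ and a
universal $c_B$. In their notation $\ell_\delta\ge\ell$, $c_1\ge b/2$,
$h\le\Delta/(4c_0)$ and $C_R\ge b^2$. Their second, fifth and sixth conditions
therefore imply
\[
    T\ge\frac{144C_S^2(r+\ell)}{\Delta^2},\qquad
    T\ge\frac{b(m+\ell)}{2c_B},\qquad
    T\ge\frac{4bc_0(m+\ell)}{\Delta\sqrt{c_B}}.
\]
Since $\Delta\le b\le1/(2a_-)$ and $b^2/\Delta=b+bc_0/\Delta$, these give
\[
    \frac{b^2(r+\ell)}\Delta\le\frac{b^3(r+\ell)}{\Delta^2}
    \le\frac T{1152\,a_-^3C_S^2},
    \qquad
    \frac{b^2(m+\ell)}\Delta\le\Big(2c_B+\frac{\sqrt{c_B}}4\Big)T.
\]
So \eqref{eq:fine} holds once $C_S$ is chosen large and $c_B$ small.
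\end{remark}

\end{document}
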